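# Commutators with BMO functions without the Cauchy integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bényi, Martell, Moen, Stachura and Torres proved that weighted $L^p\to L^q$ estimates for a linear operator imply weighted estimates for all its iterated commutators with BMO functions. We give a short, self-contained real-variable proof for all exponents and all orders. The Cauchy integral is replaced by rounding the symbol to the nearest integer and averaging over finitely many signs.

## 1. The theorem

Let $(X,\mu)$ be a measure space with a fixed family of sets $Q$ satisfying $0<\mu(Q)<\infty$. The main example is $\mathbb R^d$ with its cubes. Write $\langle g\rangle_Q$ for the average of $g$ on $Q$, and put
$$
[v]_{A_s}=\sup_Q\,\langle v\rangle_Q\,\langle v^{-1/(s-1)}\rangle_Q^{\,s-1},\qquad
\|b\|_*=\inf\Big\{\lambda>0:\ \sup_Q\big\langle e^{|b-\langle b\rangle_Q|/\lambda}\big\rangle_Q\le2\Big\}.
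$$
Thus $\|b\|_*$ is the $\mathcal{BMO}$ norm of [2]. We write $\|wf\|_p$ for the norm of $f$ in $L^p(w^p)$.

Let $T$ be a linear map from a vector space of measurable functions into the measurable functions. An assumed bound for $T$ on a weighted space includes the assumption that $T$ is defined on that space. The iterated commutators are $T_b^0=T$ and $T_b^k=[T_b^{k-1},b]$, that is,
$$
T_b^kf=\sum_{j=0}^k\binom kj(-b)^{k-j}\,T(b^jf).
$$
They are unchanged when a constant is subtracted from $b$.

**Theorem.** *Let $1\le p,q<\infty$, $\theta>0$, $1<s<\infty$, and let $\phi:[1,\infty)\to[0,\infty)$ be increasing. Suppose that*
$$
\|v\,Tf\|_q\le\phi\big([v^\theta]_{A_s}\big)\|vf\|_p\qquad\text{whenever }v^\theta\in A_s\text{ and }vf\in L^p. \tag{1}
$$
*Let $1<\eta<\infty$ and $w^{\theta\eta}\in A_s$, and set*
$$
m=\min\{1,s-1\},\qquad \delta=\frac m{\theta\eta'},\qquad M=\phi\Big(4^{m/\eta'}[w^{\theta\eta}]_{A_s}^{1/\eta}\Big).
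$$
*Then for every real $b\in\mathcal{BMO}$, every $k\ge1$ and every $f$ with $wf\in L^p$, the function $T_b^kf$ is defined and*
$$
\|w\,T_b^kf\|_q\le 9\,k!\,\delta^{-k}M\,\|b\|_*^k\,\|wf\|_p. \tag{2}
$$
*For complex $b$ (and complex-linear $T$) the same holds with an additional factor $2^k$.*

This contains the main theorem of Bényi, Martell, Moen, Stachura and Torres [2, Theorem 1.1] in full, including the case $p>q$.

### Previous proofs

The simplest proof I know in the literature is the Cauchy integral argument of Coifman, Rochberg and Weiss [4]. It was developed by Álvarez, Bagby, Kurtz and Pérez [1], made quantitative by Chung, Pereyra and Pérez [3], and used in [2]. It rests on the formula
$$
T_b^kf=\frac{k!}{2\pi i}\oint e^{-zb}\,T(e^{zb}f)\,\frac{dz}{z^{k+1}}.
$$
Since $b$ is unbounded and $T$ is abstract, this formula needs justification. One must prove holomorphy in a suitable function space and differentiate through $T$, or else truncate $b$ and pass to a limit. For this step [2] refers to [1].

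The other approaches use more machinery. Commutator estimates follow from complex interpolation (Rochberg and Weiss [9]) and from real interpolation (Jawerth, Rochberg and Weiss [6]; see also [8]). Cwikel, Kalton, Milman and Rochberg [5] unified these theories and included Peetre's $\pm$ method. Recently, Laukkarinen and Lorist [7] gave a route from $A_p$ estimates on $\mathbb R^d$ to commutator estimates through sparse and convex body domination.

### What is new

The contribution is the proof in Section 2, whose core is the pointwise inequality (6). It is simpler in the following respects.

- It uses only finite linear identities for $T$. No limit, series, derivative or integral is passed through $T$.
- It needs no holomorphic functions, vector-valued integrals, interpolation spaces or duality. For real $b$ it needs no complex numbers.
- It treats unbounded $b$ and every $f\in L^p(w^p)$ directly, without truncation or density arguments.
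- It uses no result from the works cited above.

The ingredients have precedents. Cutting $f$ along a level set of $b$ is the usual $K$-functional splitting for two weighted spaces, as in real interpolation [6]. Averaging over signs is a standard device. The weight computation in Step 3 is the classical one, with the constants of [2], and is proved here in full.

The explicit bounds in [2, Theorems 3.1 and 3.17] have the form (2) with $1$ in place of $9$. Section 3, which is not needed for the Theorem, recovers and improves that numerical constant. It also extends the elementary proof to $q<1$ and to multilinear operators.

## 2. The proof

At a point $x$, we subtract from $b$ the integer $n$ nearest to $b(x)$ and cut $f$ at the level $b=n$. Above the cut, the weight $we^{-b}$ absorbs all powers of $b-n$. Below the cut, $we^{b}$ does. Since $n$ depends on $x$, we first need to control a supremum.

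### Step 1. A supremum

**Lemma.** *Suppose that $\|v\,Tg\|_q\le M\|vg\|_p$ whenever $vg\in L^p$. Then*
$$
\Big\|v\sup_n|Tg_n|\Big\|_q\le M\Big\|v\sum_n|g_n|\Big\|_p
$$
*for every sequence $(g_n)$ with $v\sum_n|g_n|\in L^p$.*

*Proof.* By monotone convergence we may assume that the sequence is finite. Let $\mathbb E$ denote the average over all choices of signs $\varepsilon_l=\pm1$, and let $g_\varepsilon=\sum_l\varepsilon_lg_l$. Then $Tg_n=\mathbb E(\varepsilon_nTg_\varepsilon)$, so $\max_n|Tg_n|\le\mathbb E|Tg_\varepsilon|$. Hence
$$
\Big\|v\max_n|Tg_n|\Big\|_q\le\mathbb E\|v\,Tg_\varepsilon\|_q\le M\,\mathbb E\|vg_\varepsilon\|_p\le M\Big\|v\sum_n|g_n|\Big\|_p.\qquad\square
$$

### Step 2. Rounding the symbol

**Proposition.** *Let $b$ be any real measurable function. Suppose that, for both signs,*
$$
\|we^{\pm b}\,Tg\|_q\le M\|we^{\pm b}g\|_p\qquad\text{whenever }we^{\pm b}g\in L^p. \tag{3}
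$$
*If $wf\in L^p$ and $k\ge0$, then $T_b^kf$ is defined and $\|w\,T_b^kf\|_q\le9\,k!\,M\|wf\|_p$.*

*Proof.* For integers $n$ and $j\ge0$, put
$$
g_{n,j}^+=e^{n}\,\frac{(b-n)^j}{j!}\,f\,\mathbf 1_{\{b\ge n\}},\qquad
g_{n,j}^-=e^{-n}\,\frac{(b-n)^j}{j!}\,f\,\mathbf 1_{\{b<n\}}.
$$
Where the relevant indicator equals $1$, we have $|g_{n,j}^\pm|=e^{\pm b}|f|\,t^je^{-t}/j!$ with $t=|b-n|$. For a fixed point and a fixed sign, these values of $t$ are spaced one unit apart. Moreover,
$$
t^je^{-t}\le\kappa\int_t^{t+1}\tau^je^{-\tau}\,d\tau\quad(t\ge0),\qquad\kappa=\frac e{e-1},
$$
because $\tau^j\ge t^j$ in the integral. Summing over $n$ and using $\int_0^\infty\tau^je^{-\tau}d\tau=j!$ gives
$$
\sum_n|g_{n,j}^\pm|\le\kappa\,e^{\pm b}|f|.
$$
So $T$ is defined on each $g_{n,j}^\pm$, and hence on $b^jf=j!\,(g_{0,j}^++g_{0,j}^-)$. The Lemma, with $v=we^{\mp b}$, gives
$$
\|wG_j^\pm\|_q\le\kappa M\|wf\|_p,\qquad\text{where }G_j^\pm=e^{\mp b}\sup_n|Tg_{n,j}^\pm|. \tag{4}
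$$

For every integer $n$, the identity $T_b^k=T_{b-n}^k$ reads
$$
\frac{T_b^kf}{k!}=\sum_{j=0}^k\frac{(n-b)^{k-j}}{(k-j)!}\Big(e^{-n}\,Tg_{n,j}^++e^{n}\,Tg_{n,j}^-\Big). \tag{5}
$$
On the set $\{|b-n|\le\frac12\}$ we have $e^{\mp n}\le\sqrt e\,e^{\mp b}$, and therefore
$$
\frac{|T_b^kf|}{k!}\le\sqrt e\,\sum_{j=0}^k\frac{2^{-(k-j)}}{(k-j)!}\,\big(G_j^++G_j^-\big). \tag{6}
$$
These countably many sets cover $X$, and (6) does not involve $n$. Thus (6) holds almost everywhere. Multiply by $w$, take $L^q$ norms and use (4). The resulting constant is at most $\sqrt e\cdot\sqrt e\cdot2\kappa=2e^2/(e-1)<9$. $\square$

### Step 3. The two weights

*Proof of the Theorem.* Let $b$ be real, take $\lambda>\|b\|_*$, and put $\beta=b/\lambda$. By Jensen's inequality,
$$
\big\langle e^{t(\beta-\langle\beta\rangle_Q)}\big\rangle_Q\le\big\langle e^{|\beta-\langle\beta\rangle_Q|}\big\rangle_Q^{|t|}\le2^{|t|}\qquad(-1\le t\le1).
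$$
Taking $t=\pm m$ and $t=\mp m/(s-1)$ gives $[e^{\pm m\beta}]_{A_s}\le4^m$.

The weights $v=we^{\pm\delta\beta}$ satisfy $v^\theta=(w^{\theta\eta})^{1/\eta}(e^{\pm m\beta})^{1/\eta'}$. Hölder's inequality, applied to both averages in the $A_s$ constant, gives
$$
[v^\theta]_{A_s}\le[w^{\theta\eta}]_{A_s}^{1/\eta}\,4^{m/\eta'}.
$$
By (1), condition (3) holds for the symbol $\delta\beta$. Apply the Proposition, use $T_{\delta\beta}^k=(\delta/\lambda)^kT_b^k$, and let $\lambda\downarrow\|b\|_*$. This proves (2).

For complex $b$, use the following consequence of the binomial theorem:
$$
\zeta^k=\frac1{k+1}\sum_{\rho^{k+1}=1}(\zeta+\rho\bar\zeta)^k .
$$
Each $b+\rho\bar b$ is a unimodular constant times a real function of norm at most $2\|b\|_*$. Taking $\zeta=b$ shows that $T$ is defined on $b^kf$ for every $k$. Taking $\zeta=b(\cdot)-b(x)$ shows that $T_b^kf$ is the average of the functions $T^k_{b+\rho\bar b}f$. The real case now gives (2) with the additional factor $2^k$. $\square$

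*A convention.* As in the proof in [2], we have read (1) as applying to every $v$ with $v^\theta\in A_s$. Requiring $v$ and $w$ themselves to be locally integrable changes nothing. Indeed, the same computation applies to $we^{\delta h(\beta)}$ with $h(t)=\min(\pm t,N)$, if one centres $h(\beta)$ at $h(\langle\beta\rangle_Q)$. Monotone convergence as $N\to\infty$ then gives (3).

## 3. Complements

Throughout this section the symbols are real.

### Linearizable operators

The proof is unchanged if $Tf$ takes values in a Banach space and $|Tf|$ denotes its pointwise norm. This covers the linearizable operators of [2].

### Exponents below one

The Proposition and the Theorem hold for all $0<p,q<\infty$, with $9$ replaced by a constant $C_q$ depending only on $q$.

The assumption $p\ge1$ was never used, so let $q<1$. In the Lemma, fix $x$ and an index $n$ maximizing $|Tg_n(x)|$. Changing the sign $\varepsilon_n$ changes $Tg_\varepsilon(x)$ by $\pm2Tg_n(x)$. Hence $|Tg_\varepsilon(x)|\ge|Tg_n(x)|$ for at least half of the sign choices, and
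$$
\max_n|Tg_n|^q\le2\,\mathbb E|Tg_\varepsilon|^q .
$$
Integrating against $v^q$ proves the Lemma with an additional factor $2^{1/q}$. Since $\|\cdot\|_q^q$ is subadditive, (6) gives the Proposition with
$$
C_q=\kappa\sqrt e\,\Big(4\sum_{i\ge0}(2^i\,i!)^{-q}\Big)^{1/q}.
$$

### Multilinear operators

Steps 1 and 2 do not use the fact that the same weight $w$ appears on both sides of (3). Suppose that $T$ is $r$-linear and that, for all $\sigma\in\{\pm1\}^r$,
$$
\big\|u\,e^{\sum_i\sigma_ib_i}\,T(g_1,\dots,g_r)\big\|_q\le M\prod_i\|w_ie^{\sigma_ib_i}g_i\|_{p_i}.
$$
Apply the Proposition in one variable at a time, keeping the other functions and signs fixed. The commutator of order $\alpha_i$ with $b_i$ in the $i$th variable then satisfies
$$
\|u\,[T,\mathbf b]_\alpha(f_1,\dots,f_r)\|_q\le C_q^{\,r}\,\alpha!\,M\prod_i\|w_if_i\|_{p_i}.
$$
Together with Step 3 for each $w_i$, this gives [2, Theorem 4.3] up to the factor $C_q^{\,r}$. The restriction there that the target exponent exceed $1$ is not needed.

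### The numerical constant

*For complex-linear $T$, $1\le p,q<\infty$ and $k\ge1$, the number $9$ in the Proposition, and hence in (2), can be replaced by $\sqrt{2/(k+1)}\le1$.*

This recovers the explicit constants of [2, Theorems 3.1 and 3.17] and improves them for $k\ge2$. The argument uses Fourier inversion, a close relative of Cauchy's formula, so I do not count it as part of the simplification.

*Proof.* Write $z=1+i\xi$. The Fourier transform of $t_+^ke^{-t}$ is $k!\,z^{-k-1}$. Since $t^k=t_+^k+(-1)^k(-t)_+^k$, inversion gives
$$
t^k=\frac{k!}{2\pi}\int_{\mathbb R}\frac{e^{zt}+(-1)^ke^{-zt}}{z^{k+1}}\,d\xi\qquad(t\in\mathbb R).
$$

Suppose first that $b$ takes values in $\epsilon\mathbb Z$. Put $E=\{|b|\le R\}$ and $f_R=\mathbf 1_Ef$. On $E$, the function $T_b^kf_R$ is the finite sum of the terms $(c-a)^k\mathbf 1_{\{b=a\}}T(\mathbf 1_{\{b=c\}}f)$ with $a,c\in\epsilon\mathbb Z\cap[-R,R]$. Therefore, on $E$,
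$$
T_b^kf_R=\frac{k!}{2\pi}\int_{\mathbb R}\frac{e^{-zb}T(e^{zb}f_R)+(-1)^ke^{zb}T(e^{-zb}f_R)}{z^{k+1}}\,d\xi .
$$
Bernoulli's inequality gives $|z|^{k+1}\ge1+\frac{k+1}2\xi^2$, so $\int_{\mathbb R}|z|^{-k-1}d\xi\le\pi\sqrt{2/(k+1)}$. By (3) and Minkowski's inequality,
$$
\|w\mathbf 1_E\,T_b^kf_R\|_q\le\sqrt{\tfrac2{k+1}}\;k!\,M\|wf\|_p .
$$
We may let $R\to\infty$, because $T_b^k$ is bounded by the Proposition.

For general $b$, the symbol $\beta=\epsilon\lfloor b/\epsilon\rfloor$ satisfies (3) with constant $e^\epsilon M$, and
$$
T_b^k=T_\beta^k+\sum_{j<k}\binom kj\big(T_\beta^j\big)_{b-\beta}^{k-j}.
$$
Since $|b-\beta|\le\epsilon$, the Proposition bounds the norm of the $j$th summand by $\binom kj(2\epsilon)^{k-j}\,9\,j!\,e^\epsilon M$. Let $\epsilon\to0$. $\square$

The order $k!/\sqrt k$ is optimal in the Proposition. Take $X=\{0,1\}$ with counting measure, $w=1$, $b(x)=kx$ and $Tf=e^{-k}f(1)\mathbf 1_{\{0\}}$. Then (3) holds with $M=1$, while $T_b^k$ has norm $(k/e)^k\sim k!/\sqrt{2\pi k}$.
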